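\documentclass[letterpaper, 11pt]{amsart}

\usepackage{fullpage, amsthm, amsmath, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}

\title[The refined Forking Path Conjecture]{Path morphisms of the longest permutation and the refined Forking Path Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\src}{\mathbf{s}}
\newcommand{\snk}{\mathbf{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We disprove the refined Forking Path Conjecture of Jim\'enez, which predicts that all paths from the source to the sink in the reduced expression graph of the longest permutation induce the same morphism of Bott--Samelson bimodules. Our counterexample is a path with $43$ braid moves in $S_7$. Its morphism differs from that of the oriented paths studied by Elias on an explicit cubic element. More generally, we show that the paths from the source to the sink in $S_n$ induce at least $2^{\lfloor (n-1)/6\rfloor}$ different morphisms, although all of these morphisms agree on linear elements.
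\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{reduced expression graph} of a permutation has the reduced words as vertices and the commutation and braid moves as edges. In the theory of Soergel bimodules \cite{Soergel}, each reduced word gives a \emph{Bott--Samelson bimodule} and each move gives a morphism between two such bimodules. Composing these along a path produces a \emph{path morphism}. Path morphisms are among the building blocks of Libedinsky's light leaves \cite{Libedinsky2008} and of the diagrammatic Hecke category \cite{EK, EW}. Two paths with the same endpoints give morphisms that agree modulo lower terms, but it is a delicate matter to decide when they are equal.

Libedinsky showed that in an extra-large Coxeter group a closed path through every vertex gives an idempotent \cite{Libedinsky2011}. His \emph{Forking Path Conjecture} \cite[Question 6.2]{Libedinsky2019} says that, in the symmetric group, the morphism of a path through every vertex depends only on its endpoints. For the longest element $w_0$, the orientation of Manin and Schechtman \cite{MS} provides two special commutation classes, the \emph{source} and the \emph{sink}. Elias \cite{Elias} proved that all oriented paths from the source to the sink give the same morphism, and that following such a path and returning along it gives the projector onto the indecomposable bimodule $B_{w_0}$. Jim\'enez \cite{Jimenez} found that the Forking Path Conjecture fails for exactly one element of $S_4$, which is not the longest one. For $w_0\in S_4$ he proved that every path from the source to the sink, oriented or not, gives the morphism of Elias. This led him to a \emph{refined} conjecture for the longest element of every $S_n$ \cite[Conjecture 5.1]{Jimenez}, in which a path is only required to visit the source and the sink.

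In this paper we show that the refined conjecture is false for every $n\geq 7$. We take an oriented path in $S_7$ and insert three short detours, each of which returns to the vertex where it began. The resulting morphism differs from that of Elias, and its image is not contained in $B_{w_0}$ (Theorem~\ref{thm:main}). Placing copies of this path side by side, we obtain exponentially many different morphisms from the source to the sink (Theorem~\ref{thm:many}).

Our method is to attach a variable $e_{ik}$ to each inversion and to compute one triple of strands at a time. Each triple has a sign, which records the order of its three crossings, and a braid move changes exactly one sign. After localization at a single permutation, these signs force many of the $e_{ik}$ to vanish. What remains of a braid move is a short substitution rule, so that the counterexample can be checked by hand.

The same rules show that the prediction is correct on linear elements, for every $n$ (Theorem~\ref{thm:linear}). We do not decide the cases $n=5,6$. Our paths do not visit every vertex, and Libedinsky's original question for $w_0$ is not settled here.

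\section{Reduced Words and Path Morphisms}

\subsection{Wiring Diagrams and Signs of Triples}

We write $[a,b]=\{a,a+1,\ldots,b\}$ and $[a]=[1,a]$. Let $s_a\in S_n$ be the transposition of $a$ and $a+1$, let $w_0$ be the longest element, and let $\ell=\binom n2$. We draw a reduced word $r=a_1\cdots a_\ell$ of $w_0$ as a \emph{wiring diagram}. The strands are numbered $1,\ldots,n$ from bottom to top on the left, and the letter $a$ interchanges the strands at heights $a$ and $a+1$. After $t$ letters the strand at height $h$ is $u_t(h)$, where $u_t=s_{a_1}\cdots s_{a_t}$. Two strands $i<k$ meet exactly once, with $i$ going up and $k$ going down. We call this the \emph{crossing} $ik$.

\begin{definition}[Signs]
A triple $ijk$, with $i<j<k$, is \emph{negative} in $r$ if its crossings occur in the order $ij,ik,jk$, and \emph{positive} if they occur in the order $jk,ik,ij$.
\end{definition}

These are the only two possibilities. The triple $ijk$ is negative exactly when the strand $j$ passes below the crossing $ik$. A commutation move changes no sign. A braid move involves the three crossings of one triple and changes the sign of that triple only. We call it the \emph{flip} of the triple.

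The \emph{packet} of a quadruple $i<j<k<l$ is the sequence $(ijk,\,ijl,\,ikl,\,jkl)$. An assignment of signs to all triples is \emph{consistent} if there is at most one change of sign along each packet. We use the following description of the higher Bruhat order.

\begin{theorem}[{\cite{MS, Ziegler}; see also \cite{FW}}]\label{thm:MS}
Taking signs is a bijection from the commutation classes of reduced words of $w_0$ to the consistent assignments. Two classes contain words related by a braid move if and only if their assignments differ in exactly one triple. Every class can be joined to the class with all signs positive by a sequence of flips from negative to positive.
\end{theorem}

The \emph{source} $\src$ is the class with all signs negative, and the \emph{sink} $\snk$ is the class with all signs positive. A path is \emph{oriented} if each of its flips goes from negative to positive.

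\begin{example}\label{ex:sink}
For $n=4$ the source contains the word $121321$. The sink contains $323123$, whose crossings occur in the order $34,24,23,14,13,12$. For every $n$, the sink contains the word whose crossings occur in reverse lexicographic order.
\end{example}

\subsection{Bott--Samelson Bimodules}

Let $R=\Bbbk[x_1,\ldots,x_n]$, where $\Bbbk$ is a field. We give each $x_h$ degree $1$ and ignore grading shifts. The \emph{Bott--Samelson bimodule} of a word $r=a_1\cdots a_m$ is
\[
B_r=R\otimes_{R^{s_{a_1}}}R\otimes_{R^{s_{a_2}}}\cdots\otimes_{R^{s_{a_m}}}R .
\]
It is also a commutative ring. We write $x_h^{(t)}$ for the element $x_h$ in the $t$-th tensor factor, $0\le t\le m$. The left and right actions of $R$ are given by the variables $x_h^{(0)}$ and $x_h^{(m)}$.

For each commutation move $ab\to ba$ and each braid move $aba\to bab$, there is a unique degree-preserving bimodule map between the corresponding bimodules that sends $1$ to $1$ \cite{Libedinsky2008, EK}. When the move is applied inside a longer word, we tensor this map with identity maps. The \emph{path morphism} $f(p)$ of a path $p$ is the composition of the maps of its moves. The refined Forking Path Conjecture asserts, in particular, the following.

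\begin{conj}[Jim\'enez {\cite[Section 5]{Jimenez}}]\label{conj:refined}
For the longest element of $S_n$, every path from $\src$ to $\snk$ induces the same morphism as an oriented path from $\src$ to $\snk$.
\end{conj}

\begin{definition}[Crossing variables]
If the $t$-th letter of $r$ is $a$, its \emph{crossing variable} is
\[
x_a^{(t-1)}-x_{a+1}^{(t)}\;=\;x_a^{(t)}-x_{a+1}^{(t-1)}\ \in B_r .
\]
For a reduced word of $w_0$, we denote the variable of the crossing $ik$ by $e_{ik}$.
\end{definition}

The two expressions agree because $x_a+x_{a+1}$ is invariant under $s_a$. Think of $x_h^{(t)}$ as written on the strand at height $h$ at time $t$. At the crossing $ik$, the variable on strand $i$ decreases by $e_{ik}$, the variable on strand $k$ increases by $e_{ik}$, and the others do not change. Hence the elements of degree $1$ are spanned by the $x_h^{(0)}$ and the crossing variables.

The map of a commutation move is a ring isomorphism, since both $B_{ab}$ and $B_{ba}$ are identified with $R\otimes_{R^{\langle s_a,s_b\rangle}}R$. It preserves every $x_h^{(0)}$ and every $e_{ik}$. We use these maps to identify the bimodules within a commutation class, and we specify a path by listing its flips.

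\subsection{Subwords and Evaluations}

Let $r$ be a word of length $m$, and let $\Omega$ be a set of its crossings, which we think of as \emph{omitted}. Let $w_t$ be the product of those among the first $t$ letters that are not omitted. We call $w_m$ the \emph{product} of $\Omega$. There is a ring homomorphism
\[
\ev_\Omega:B_r\to R,\qquad x_h^{(t)}\mapsto x_{w_t(h)} .
\]
It sends the variable of a crossing outside $\Omega$ to $0$. It sends the variable of a crossing in $\Omega$ to a difference of two distinct generators of $R$. We say that $g\in B_r$ \emph{vanishes over} a permutation $w$ if $\ev_\Omega(g)=0$ for all $\Omega$ with product $w$. The next lemma is a standard fact about supports of Soergel bimodules (cf.\ \cite{Soergel, EW}).

\begin{lemma}[Localization]\label{lem:support}
Let $f:B_r\to B_{r'}$ be a bimodule map. If $g$ vanishes over $w$, then so does $f(g)$.
\end{lemma}

\begin{proof}
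First, an element killed by every $\ev_\Omega$ is zero. For a one-letter word $a$ this is seen on the left basis $1,x_a^{(1)}$. The general case follows by taking tensor products of these injections, since all bimodules involved are free on both sides.

For each $y\neq w$ choose $h_y$ with $y(h_y)\neq w(h_y)$, and put
\[
\theta=\prod_{y\neq w}\bigl(1\otimes x_{h_y}-x_{y(h_y)}\otimes 1\bigr)\in R\otimes_\Bbbk R .
\]
Then $\ev_\Omega(\theta\cdot 1)$ is nonzero if and only if $\Omega$ has product $w$. Thus $g$ vanishes over $w$ if and only if $\theta\cdot g=0$, and bimodule maps preserve this condition.
\end{proof}

\section{Braid Moves in Crossing Variables}

Throughout this section $f:B_r\to B_{r'}$ is the map of a flip of the triple $ijk$, in either direction. In both $B_r$ and $B_{r'}$ we abbreviate
\[
\alpha=e_{ij},\qquad \beta=e_{jk},\qquad \gamma=e_{ik},
\]
and call these the \emph{local variables}. The crossing $ik$ is the middle one of the three in both words. The map $f$ commutes with multiplication by every other crossing variable, so it is enough to describe $f$ on monomials in $\alpha,\beta,\gamma$.

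\subsection{The Linear Rule}

\begin{lemma}[Rule L]\label{lem:L}
The map $f$ commutes with multiplication by $\alpha+\gamma$ and by $\beta+\gamma$. Moreover,
\[
f(1)=1,\qquad f(\alpha)=\alpha+\gamma,\qquad f(\beta)=\beta+\gamma,\qquad f(\gamma)=0 .
\]
\end{lemma}

\begin{proof}
We may assume that the move is $aba\to bab$, with no other letters. In both words, $\alpha+\gamma$ is the variable at the left end of strand $i$ minus the variable at its right end. Likewise $\beta+\gamma$ is the variable at the right end of strand $k$ minus the variable at its left end. Since $f$ is a bimodule map, the first assertion follows. It remains to show that $f(\gamma)=0$.

A subword of $aba$ that omits the middle letter has product $1$ or $s_a$. So $\gamma$ vanishes over all other permutations, and by Lemma~\ref{lem:support} so does $f(\gamma)$. Write
\[
f(\gamma)=\lambda+c_1\epsilon_1+c_2\epsilon_2+c_3\epsilon_3,
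\]
where $\lambda$ is a linear form in the $x_h^{(0)}$, the $c_m$ are scalars, and $\epsilon_m$ is the variable of the $m$-th letter of $bab$. Omitting nothing gives $\lambda=0$. Omitting only the first letter gives $c_1=0$, and omitting only the third gives $c_3=0$. Finally, omitting the last two letters leaves the product $s_b$, which gives $c_2=0$.
\end{proof}

This rule already determines all morphisms from the source to the sink in degree $1$.

\begin{theorem}\label{thm:linear}
For every $n$, any two paths from $\src$ to $\snk$ induce morphisms that agree on all elements of degree $1$.
\end{theorem}

\begin{proof}
For $1\le m<n$, following the strands $1,\ldots,m$ from left to right gives
\[
d_m:=\sum_{i\le m<k}e_{ik}=\sum_{i\le m}\bigl(x_i^{(0)}-x_{n+1-i}^{(\ell)}\bigr).
\]
So every path morphism preserves the $x_h^{(0)}$ and the $d_m$. These elements, together with the $e_{ac}$ for $c\geq a+2$, span the elements of degree $1$. It therefore suffices to show that every path from $\src$ to $\snk$ kills each such $e_{ac}$.

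Fix a strand $b$. For a word $r$, let $N(r)$ be the span of the $e_{ac}$ such that $a<b<c$ and $abc$ is negative in $r$. We claim that the flip of $ijk$ maps $N(r)$ into $N(r')$. Let $e_{ac}$ be one of the spanning elements.
\begin{enumerate}[(1)]
\item If $ac=ik$, then $e_{ac}$ is killed. Otherwise $abc$ is still negative in $r'$. If $e_{ac}$ is not a local variable, then it is preserved.
\item If $ac=ij$, the image is $e_{ij}+e_{ik}$. Consider the packet $(ibj,\,ibk,\,ijk,\,bjk)$ in whichever of $r,r'$ has $ijk$ negative. Its first and third entries are negative, so $ibk$ is negative.
\item If $ac=jk$, the image is $e_{jk}+e_{ik}$. In the packet $(ijb,\,ijk,\,ibk,\,jbk)$ of the same word, the second and fourth entries are negative, so again $ibk$ is negative.
\end{enumerate}
In (2) and (3) the flip does not change the sign of $ibk$, so the claim holds. Now $N(\src)$ contains every $e_{ac}$ with $a<b<c$, while $N(\snk)=0$.
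\end{proof}

\subsection{Rigid Crossings}

To treat higher degrees we localize at one permutation. Let $r$ be a reduced word of $w_0$, and let $\Omega$ be a set of crossings with product $w$. We call $v=ww_0$ the \emph{type} of $\Omega$. It can be read from the diagram as follows. Give each strand $i$ the label $i$ at its left end, and let two strands exchange their labels whenever they meet at a crossing in $\Omega$. Then the label at height $h$ at time $t$ is $w_t(h)$, and strand $i$ ends with the label $v(i)$.

\begin{definition}[Rigid crossings]
Fix $v\in S_n$. We write $g\equiv g'$ if $\ev_\Omega(g)=\ev_\Omega(g')$ for all $\Omega$ of type $v$. A crossing is \emph{rigid} in $r$ if it belongs to no $\Omega$ of type $v$.
\end{definition}

The relation $\equiv$ is compatible with sums and products, and by Lemma~\ref{lem:support} it is preserved by path morphisms. The crossing $ik$ is rigid if and only if $e_{ik}\equiv0$. The following criterion detects rigidity from the signs.

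\begin{proposition}\label{prop:rigid}
Let $i<j\le j'<k$. The crossing $ik$ is rigid in each of the following cases.
\begin{enumerate}[\textnormal{(a)}]
\item The triple $ibk$ is negative for all $b\in[j,j']$, and $v([j-1])\subseteq[j']$.
\item The triple $ibk$ is positive for all $b\in[j,j']$, and $v([j'+1,n])\subseteq[j,n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$ have type $v$ and product $w$. We recall two facts about the Bruhat order \cite[Chapter 2]{BB}. The product of any subword of a reduced word of $y$ is at most $y$. Also, $z\le y$ implies $|z([a])\cap[m]|\geq|y([a])\cap[m]|$ for all $a,m$. Since $w_t\le u_t$, we obtain
\begin{equation}\label{eq:left}
|w_t([a])\cap[m]|\ \geq\ |u_t([a])\cap[m]| .
\end{equation}
Reading the letters after time $t$ backwards shows that $w^{-1}w_t\le w_0u_t$. We apply the same inequality with $n+1-m$ in place of $m$, and translate the two sides by $w$ and by $w_0$. This gives
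\begin{equation}\label{eq:right}
|w_t([a])\cap v([m,n])|\ \geq\ |u_t([a])\cap[m,n]| .
\end{equation}

Suppose that $ik\in\Omega$, and that this crossing is the $t$-th letter $a$. Let $X$ be the set of the $a-1$ strands below it. Then $u_{t-1}([a])=X\cup\{i\}$ and $u_t([a])=X\cup\{k\}$. Since the letter is omitted, $w_{t-1}([a])$ and $w_t([a])$ are the same set $T$, of size $|X|+1$. We use \eqref{eq:left} at time $t-1$ and \eqref{eq:right} at time $t$.

In case (a) we have $[j,j']\subseteq X$. With $d=j'-j+1$,
\[
|T\cap[j']|+|T\cap v([j,n])|\ \geq\ |X\cap[j']|+|X\cap[j,n]|+2\ =\ |T|+d+1 .
\]
Hence $[j']$ and $v([j,n])$ have at least $d+1$ common elements. But $v([j-1])\subseteq[j']$ means that they have exactly $j'-(j-1)=d$.

In case (b) we have $X\cap[j,j']=\emptyset$, and
\[
|T\cap[j-1]|+|T\cap v([j'+1,n])|\ \geq\ |X|+2\ >\ |T| .
\]
Hence $[j-1]$ meets $v([j'+1,n])$, again contrary to the hypothesis.
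\end{proof}

\subsection{The Substitution Rule and the Quadratic Rule}

A flip becomes very simple when its middle crossing is rigid on at least one side.

\begin{lemma}[Rule S]\label{lem:S}
If $ik$ is rigid before the flip, then every polynomial $F$ satisfies
\[
f\bigl(F(\alpha,\beta)\bigr)\equiv F(\alpha+\gamma,\beta+\gamma).
\]
\end{lemma}

\begin{proof}
In $B_r$ we have $F(\alpha,\beta)\equiv F(\alpha+\gamma,\beta+\gamma)$. The right-hand side is preserved by $f$, by Lemma~\ref{lem:L}.
\end{proof}

\begin{lemma}[Rule Q]\label{lem:Q}
If $ik$ is rigid after the flip, then
\[
f(\alpha)\equiv\alpha,\qquad f(\beta)\equiv\beta,\qquad f(\gamma)=0,\qquad
f(\alpha\gamma)\equiv f(\beta\gamma)\equiv\alpha\beta,\qquad f(\gamma^2)\equiv-\alpha\beta .
\]
\end{lemma}

\begin{proof}
The first three formulas follow from Lemma~\ref{lem:L}, since $\gamma\equiv0$ in $B_{r'}$. Next we show that $f(\alpha\beta)\equiv0$. In the three-letter word $aba$, the element $\alpha\beta$ survives evaluation only if both outer letters are omitted. So it vanishes over every permutation other than $1$ and $s_b$. By Lemma~\ref{lem:support} the same is true of its image in $B_{bab}$. A subword of $bab$ that retains the middle letter has product $s_a$, $s_as_b$, $s_bs_a$ or $s_bs_as_b$, so the image evaluates to zero there. In the full word $r'$, evaluating this image amounts to evaluating it on the three letters and permuting the variables. Every $\Omega$ of type $v$ retains the middle letter, because $ik$ is rigid. Hence $f(\alpha\beta)\equiv0$.

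Now apply $f$ to the identity
\[
\alpha\beta=(\alpha+\gamma)(\beta+\gamma)-\bigl((\alpha+\gamma)+(\beta+\gamma)\bigr)\gamma+\gamma^2 .
\]
By Lemma~\ref{lem:L} we get $0\equiv\alpha\beta+f(\gamma^2)$. Finally,
$f(\alpha\gamma)=f\bigl((\alpha+\gamma)\gamma\bigr)-f(\gamma^2)\equiv\alpha\beta$, and similarly for $\beta\gamma$.
\end{proof}

\begin{remark}
In geometric terms, the $e_{ik}$ correspond to the boundary divisors of a Bott--Samelson variety, and a flip is a blow-down followed by a blow-up. Rules S and Q are then the familiar pull-back and push-forward formulas for a blow-up in codimension two. We will not need this interpretation.
\end{remark}

\section{Counterexamples}

\subsection{A Path with Three Detours}

Let $n=7$. We number the $35$ triples in the following order.
\[
\begin{array}{r|cccccccccccc}
\text{step}&1&2&3&4&5&6&7&8&9&10&11&12\\
\text{triple}&567&467&367&345&347&267&123&124&125&145&135&167\\ \hline
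\text{step}&13&14&15&16&17&18&19&20&21&22&23&24\\
\text{triple}&127&147&137&157&245&235&247&237&134&234&126&136\\ \hline
\text{step}&25&26&27&28&29&30&31&32&33&34&35&\\
\text{triple}&146&156&236&246&257&256&346&357&356&457&456&
\end{array}
\]

\begin{definition}
The path $o$ starts at $\src$ and flips the triples in this order. The path $p$ is obtained from $o$ by inserting three \emph{detours}:
\begin{enumerate}[(I)]
\item after step $16$, flip $357$ twice;
\item after step $22$, flip $123$ twice;
\item after step $31$, flip $467,\ 367,\ 367,\ 467$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:paths}
Both $o$ and $p$ are paths from $\src$ to $\snk$, and $o$ is oriented.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:MS} we must check that every intermediate assignment is consistent. For each quadruple, the table below lists the steps at which the four triples of its packet are flipped in $o$.
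{\small
\[
\begin{array}{c|l||c|l||c|l||c|l}
1234&7,8,21,22&1267&23,13,12,6&1467&25,14,12,2&2457&17,19,29,34\\
1235&7,9,11,18&1345&21,11,10,4&1567&26,16,12,1&2467&28,19,6,2\\
1236&7,23,24,27&1346&21,24,25,31&2345&22,18,17,4&2567&30,29,6,1\\
1237&7,13,15,20&1347&21,15,14,5&2346&22,27,28,31&3456&4,31,33,35\\
1245&8,9,10,17&1356&11,24,26,33&2347&22,20,19,5&3457&4,5,32,34\\
1246&8,23,25,28&1357&11,15,16,32&2356&18,27,30,33&3467&31,5,3,2\\
1247&8,13,14,19&1367&24,15,12,3&2357&18,20,29,32&3567&33,32,3,1\\
1256&9,23,26,30&1456&10,25,26,35&2367&27,20,6,3&4567&35,34,2,1\\
1257&9,13,16,29&1457&10,14,16,34&2456&17,28,30,35&&
\end{array}
\]}%
Each list is monotone, so every assignment along $o$ is consistent.

The detours visit four further assignments. In each of them, the four packets that contain the triple just flipped are as follows.
{\small
\[
\begin{array}{l|llll}
\text{(I), after }357&1357:{+}{+}{+}{+}&2357:{-}{-}{-}{+}&3457:{+}{+}{+}{-}&3567:{-}{+}{+}{+}\\
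\text{(II), after }123&1234:{-}{+}{+}{+}&1235:{-}{+}{+}{+}&1236:{-}{-}{-}{-}&1237:{-}{+}{+}{+}\\
\text{(III), after }467&1467:{+}{+}{+}{-}&2467:{+}{+}{+}{-}&3467:{+}{+}{+}{-}&4567:{-}{-}{-}{+}\\
\text{(III), after }367&1367:{+}{+}{+}{-}&2367:{+}{+}{+}{-}&3467:{+}{+}{-}{-}&3567:{-}{-}{-}{+}
\end{array}
\]}%
These assignments are consistent as well, and the second half of each detour retraces the first.
\end{proof}

\subsection{Comparison of the Two Morphisms}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $g=e_{24}\,e_{36}\,e_{56}\in B_\src$. Then $f(p)(g)\neq f(o)(g)$. Hence Conjecture~\ref{conj:refined} is false for $n=7$. Moreover, $f(p)(g)$ does not lie in the sub-bimodule of $B_\snk$ generated by $1$, that is, in the summand $B_{w_0}$.
\end{theorem}

For the proof we localize at the type
\[
v=2461375\qquad\text{(one-line notation).}
\]
We first record which crossings are rigid, and then follow $g$ along the two paths.

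\begin{lemma}\label{lem:rigid7}
For this $v$, the crossing $ik$ is rigid in each of the following cases:
\begin{enumerate}[\textnormal{(R1)}]
\item $i<3$, $k>4$, and the triples $i3k$ and $i4k$ have the same sign;
\item $i<5<k$, and $i5k$ is positive;
\item $i<6<k$, and $i6k$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:rigid}. For (R1) we take $[j,j']=[3,4]$ and note that $v([2])=\{2,4\}\subseteq[4]$ and $v([5,7])=\{3,5,7\}\subseteq[3,7]$. For (R2) we use $v([6,7])=\{5,7\}\subseteq[5,7]$. For (R3) we use $v([5])=\{1,2,3,4,6\}\subseteq[6]$.
\end{proof}

\begin{lemma}\label{lem:computation}
We have $f(p)(g)\equiv e_{14}\,e_{35}\,e_{57}$ and $f(o)(g)\equiv0$.
\end{lemma}

\begin{proof}
Put
\[
X=e_{56}+e_{57},\qquad Y=e_{14}+e_{24},\qquad Z=e_{13}+e_{23}+e_{24}.
\]
Table~\ref{tab:main} shows the image of $g$, modulo $\equiv$, after each flip of $p$. A superscript gives the sign of the triple after the flip. The steps $2$, $4$, $6$, $7$, $9$, $12$, $13$, $23$, $26$, $29$, $30$ and $35$ are not listed. At these steps the current expression contains no local variable, so it does not change.

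Rule L is used only on expressions of degree at most $1$ in the local variables. Next to each use of Rule S or Q we name the case of Lemma~\ref{lem:rigid7} that makes the middle crossing rigid, before the flip for S and after it for Q.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.12}
\begin{array}{c|c|l|l}
\text{step}&\text{flip}&\text{rule}&\text{image of }g\\ \hline
0&&&e_{24}\,e_{36}\,e_{56}\\
1&567^+&\text{L}&e_{24}\,e_{36}\,X\\
3&367^+&\text{L}&e_{24}\,(e_{36}+e_{37})\,X\\
5&347^+&\text{L}&e_{24}\,e_{36}\,X\\
8&124^+&\text{L}&Y\,e_{36}\,X\\
10&145^+&\text{L}&(Y+e_{15})\,e_{36}\,X\\
11&135^+&\text{L}&Y\,e_{36}\,X\\
14&147^+&\text{L}&(Y+e_{17})\,e_{36}\,X\\
15&137^+&\text{L}&Y\,e_{36}\,X\\
16&157^+&\text{Q (R2)}&Y\,e_{36}\,X\\ \hline
\text{I}&357^+&\text{Q (R2)}&Y\,e_{36}\,X\\
\text{I}&357^-&\text{L}&Y\,e_{36}\,(X+e_{37})\\ \hline
17&245^+&\text{L}&(Y+e_{25})\,e_{36}\,(X+e_{37})\\
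18&235^+&\text{L}&Y\,e_{36}\,(X+e_{37})\\
19&247^+&\text{L}&(Y+e_{27})\,e_{36}\,(X+e_{37})\\
20&237^+&\text{Q (R1)}&Y\,e_{36}\,(X+e_{37})+e_{23}\,e_{36}\,e_{37}\\
21&134^+&\text{L}&e_{24}\,e_{36}\,(X+e_{37})+e_{23}\,e_{36}\,e_{37}\\
22&234^+&\text{L}&(e_{23}+e_{24})\,e_{36}\,e_{37}\\ \hline
\text{II}&123^-&\text{L}&Z\,e_{36}\,e_{37}\\
\text{II}&123^+&\text{L}&Z\,e_{36}\,e_{37}\\ \hline
24&136^+&\text{S (R1)}&(Z+e_{16})(e_{36}+e_{16})\,e_{37}\\
25&146^+&\text{Q (R1)}&(Z\,e_{36}-e_{14}\,e_{46})\,e_{37}\\
27&236^+&\text{S (R1)}&\bigl((Z+e_{26})(e_{36}+e_{26})-e_{14}\,e_{46}\bigr)\,e_{37}\\
28&246^+&\text{Q (R1)}&(Z\,e_{36}-e_{14}\,e_{46})\,e_{37}\\
31&346^+&\text{L}&-e_{14}\,(e_{46}+e_{36})\,e_{37}\\ \hline
\text{III}&467^-&\text{Q (R3)}&-e_{14}\,(e_{46}+e_{36})\,e_{37}\\
\text{III}&367^-&\text{Q (R3)}&-e_{14}\,e_{36}\,e_{67}\\
\text{III}&367^+&\text{S (R3)}&-e_{14}\,(e_{36}+e_{37})(e_{67}+e_{37})\\
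\text{III}&467^+&\text{L}&-e_{14}\,(e_{36}+e_{37})(e_{67}+e_{47}+e_{37})\\ \hline
32&357^+&\text{Q (R2)}&e_{14}\,e_{35}\,e_{57}-e_{14}\,e_{36}\,(e_{67}+e_{47})\\
33&356^+&\text{Q (R2)}&e_{14}\,e_{35}\,e_{57}\\
34&457^+&\text{Q (R2)}&e_{14}\,e_{35}\,e_{57}
\end{array}
\]
\caption{the image of $g$ along the path $p$}
\label{tab:main}
\end{table}

For the uses of (R1), note the following signs. After step $20$ both $237$ and $247$ are positive. The triples $136$ and $146$ are both negative before step $24$ and both positive after step $25$. The same holds for $236$ and $246$ at steps $27$ and $28$. In each use of (R2) or (R3), the relevant triple is the one being flipped.

Rule Q meets quadratic terms exactly five times:
\[
\begin{array}{ll}
\text{step }20:& e_{27}\,e_{37}\mapsto e_{23}\,e_{37},\\
\text{step }25:& e_{16}^2\mapsto-e_{14}\,e_{46},\\
\text{step }28:& e_{24}\,e_{26}+e_{26}^2\mapsto e_{24}\,e_{46}-e_{24}\,e_{46}=0,\\
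\text{detour III}:& e_{36}\,e_{37}\mapsto e_{36}\,e_{67},\\
\text{step }32:& e_{37}^2\mapsto-e_{35}\,e_{57}.
\end{array}
\]
The last line of the table proves the first assertion.

Along $o$, the image after step $16$ is again $Ye_{36}X$. By Rule L, steps $17$ to $22$ turn it successively into
\[
(Y+e_{25})e_{36}X,\qquad Ye_{36}X,\qquad (Y+e_{27})e_{36}X,\qquad Ye_{36}X,\qquad e_{24}e_{36}X,\qquad 0 .
\]
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the word of Example~\ref{ex:sink} for the sink, and let
\[
\Omega=\{57,\,56,\,45,\,35,\,14,\,13,\,12\}.
\]
These crossings are listed in the order in which they occur. Exchanging labels at each of them changes the labels of the strands $1,\ldots,7$ as follows:
\[
1234567\to1234765\to1234675\to1236475\to1246375\to6241375\to4261375\to2461375 .
\]
So $\Omega$ has type $v$. The value of $e_{ik}$ at an omitted crossing is $x_a-x_b$, where $a$ and $b$ are the labels of $i$ and $k$ just before it. By Lemma~\ref{lem:computation},
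\[
\ev_\Omega\bigl(f(p)(g)\bigr)=(x_1-x_6)(x_3-x_4)(x_5-x_7)\neq0,
\qquad
\ev_\Omega\bigl(f(o)(g)\bigr)=0 .
\]

For the last assertion, let $\Omega'=\{57,56,45,35,24,23,14\}$. Its first four exchanges are as above, and the remaining ones are
\[
1246375\to1642375\to1462375\to2461375 .
\]
So $\Omega'$ also has type $v$, and $\ev_{\Omega'}\bigl(f(p)(g)\bigr)=(x_1-x_2)(x_3-x_4)(x_5-x_7)$. An element of the sub-bimodule generated by $1$ is a polynomial in the $x_h^{(0)}$ and $x_h^{(\ell)}$. It therefore takes the same value at any two sets of the same type, whereas $f(p)(g)$ does not.
\end{proof}

\begin{remark}
Each detour supplies a term that the next part of the path needs. Detour I creates the factor $e_{37}$, which produces $e_{23}$ at step $20$. Detour II gives $e_{13}$ a nonzero coefficient while $e_{14}$ has coefficient zero. This prevents, at step $25$, the cancellation that occurs at step $28$. Detour III creates the square $e_{37}^2$, which survives the flip of $357$ although $e_{37}$ itself does not.
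\end{remark}

\subsection{Larger Symmetric Groups}

The computation above is not disturbed by additional strands, and it can be carried out independently in several places.

\begin{theorem}\label{thm:many}
For the longest element of $S_n$, the paths from $\src$ to $\snk$ induce at least $2^{\lfloor (n-1)/6\rfloor}$ different morphisms.
\end{theorem}

\begin{proof}
Let $m=\lfloor(n-1)/6\rfloor$, and let $I_b=[6b+1,\,6b+7]$ for $0\le b<m$. For a subset $J\subseteq\{0,\ldots,m-1\}$ we define a path $p_J$ starting at $\src$. For $b=0,1,\ldots,m-1$ in turn, perform on the strands of $I_b$ the flips of $p$ if $b\in J$, and the flips of $o$ otherwise, with all indices shifted by $6b$.

All the assignments obtained in this way are consistent. For quadruples contained in some $I_b$ this is Proposition~\ref{prop:paths}. Any other quadruple contains at most one triple lying in one of the intervals, because two different intervals share at most one strand. Such a triple is first or last in the packet, so either sign is allowed for it. By Theorem~\ref{thm:MS} we can now complete $p_J$ by an oriented path to $\snk$. This last part flips no triple contained in one of the intervals, since those triples are already positive.

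Fix $b$ and put $I=I_b$. Let $g_b$ be the shift of $g$ by $6b$. We localize at the type $v_b$ that acts on $I$ as the shift of $2461375$ and fixes all other points. The shifted version of Lemma~\ref{lem:rigid7} holds, with the same proof. Moreover, if $j$ is an endpoint of $I$, then $v_b([j-1])\subseteq[j]$ and $v_b([j+1,n])\subseteq[j,n]$. By Proposition~\ref{prop:rigid}, a crossing $ik$ with $i<j<k$ is then rigid in every word, whatever the sign of $ijk$.

Let $F$ be a polynomial in the crossing variables of strands of $I$, and consider the flip of a triple $ijk$ that is not contained in $I$. If at most one of $i,j,k$ lies in $I$, then $F$ contains no local variable and is preserved. If two of them lie in $I$, then an endpoint of $I$ lies strictly between $i$ and $k$. So $ik$ is rigid both before and after the flip, and Rule S shows that $F$ is preserved modulo $\equiv$.

Thus only the flips inside $I$ affect the image of $g_b$ modulo $\equiv$, and they act as in Lemma~\ref{lem:computation}. Hence $f(p_J)(g_b)$ is congruent to the shift of $e_{14}e_{35}e_{57}$ if $b\in J$, and to $0$ otherwise. The shift of the set $\Omega$ from the proof of Theorem~\ref{thm:main} has type $v_b$, and the former element does not vanish there. Therefore $f(p_J)$ determines $J$.
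\end{proof}

\begin{corollary}
The refined Forking Path Conjecture is false for every $n\geq7$. \qed
\end{corollary}

\end{document}
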